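\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OO}{O}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-2\baselineskip}{\baselineskip}{\normalfont\large\scshape\centering}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{-0.5em}{\normalfont\itshape}}
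\makeatother

\title{A martingale proof of the central limit theorem\\ for the determinant of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Bourgade and Mody \cite{BouMod2019} that the log-determinant of a real or complex Wigner matrix is asymptotically Gaussian. The argument uses neither Dyson Brownian motion, nor a four moment theorem, nor universality of local statistics, nor the Gaussian case of the result. It allows entries that are not identically distributed and have only finitely many moments. Its ingredients are
(1) an exact product formula over principal minors, with a spectral parameter that moves with the size of the minor,
(2) a resolvent estimate at the center of the spectrum,
(3) the replacement of one row by a Gaussian vector.
All three are proved here. We quote only the martingale central limit theorem and a moment inequality for quadratic forms.
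\end{abstract}

\tableofcontents

\section{Introduction}

The logarithm of the determinant of a large random matrix has Gaussian fluctuations, with or without a symmetry constraint on the entries. The known proofs in these two settings have little in common. We recall both, because our purpose is to treat the Hermitian problem by the elementary method that works for independent entries.

\subsection{Non-Hermitian matrices.}
The modulus of a determinant is the product of the distances from each row to the span of the earlier rows. For independent Gaussian entries, the squared distances are independent chi-square variables \cite{Goo1963}. For general independent entries, their centered logarithms are close to martingale differences. This is Girko's method of perpendiculars \cite{Gir1997}. Nguyen and Vu \cite{NguVu2014} carried it out for entries with subexponential tails, and Bao, Pan and Zhou \cite{BaoPanZho2015} under a fourth moment assumption. In these proofs the last rows need separate care, and are replaced by Gaussian ones.

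\subsection{Hermitian matrices.}
The rows of a Hermitian matrix are dependent, and even the asymptotic invertibility of symmetric Bernoulli matrices was open until the work of Costello, Tao and Vu \cite{CosTaoVu2006}. For the Gaussian ensembles, the central limit theorem goes back to Delannay and Le Ca\"er \cite{DelLeC2000}. Tao and Vu \cite{TaoVu2012} obtained it from a martingale attached to the minors of the tridiagonal model, and transferred it to Wigner matrices whose entries share four moments with a Gaussian.

Bourgade and Mody \cite{BouMod2019} removed the conditions on the third and fourth moments. They regularize the determinant by means of the optimal local law \cite{CacMalSch2015} and fixed energy universality \cite{BouErdYauYin2016}. They then compare with the Gaussian case through coupled Dyson Brownian motions \cite{Bou2022}, a Green's function comparison, and estimates on the mean and variance of mesoscopic linear statistics. Mody \cite{Mod2023} extended this scheme to generalized Wigner matrices and to the spectral edge. More recently, Bourgade and Huang \cite{BouHua2026} found a new route to one of its inputs, fixed energy universality, through a characterization of the sine processes by loop equations. For the log-determinant as a random distribution in the energy variable, see Cipolloni and Lopatto \cite{CipLop2026}.

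\subsection{Statement of results.}
We consider the following class of matrices.

\begin{definition}\label{def:wigner}
A Wigner matrix is an $N\times N$ Hermitian matrix $W$ whose entries $(W_{ij})_{i\leq j}$ are independent and centered, and satisfy
\begin{equation}\label{eq:moments}
\E|W_{ij}|^2=\frac1N\quad(i\neq j),\qquad \E\big|\sqrt N\,W_{ij}\big|^{36}\leq \mu\quad(1\leq i,j\leq N),
\end{equation}
where $\mu$ does not depend on $N$. We require further that either all entries are real (the real case, $\beta=1$), or $\E (W_{ij}^2)=0$ for all $i\neq j$ (the complex case, $\beta=2$).
\end{definition}

\begin{theorem}\label{thm:main}
For Wigner matrices as in Definition \ref{def:wigner}, as $N\to\infty$,
\[
\frac{\log|\det W|+\frac N2}{\sqrt{\beta^{-1}\log N}}\to\mathcal N(0,1)\qquad\text{in distribution.}
\]
\end{theorem}

\noindent The proof shows in particular that $\P(\det W=0)\to0$, so the value given to $\log 0$ is irrelevant.

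\begin{remark}
Theorem \ref{thm:main} contains the main result of Bourgade and Mody \cite[Theorem 1.2]{BouMod2019}, where the entries are built from independent copies of one subgaussian variable. Those authors expected that finitely many moments would suffice, and that the entries could have different laws. Both extensions come at no cost here. The exponent $36$ has not been optimized. We do not treat the further results of \cite{BouMod2019} on several energies and on individual eigenvalues.
\end{remark}

\subsection{Outline of the proof.}
Let $W_n$ be the upper left $n\times n$ corner of $W$. The natural Hermitian substitutes for Girko's perpendiculars are the ratios $\det W_{n+1}/\det W_n$, but these do not concentrate, and need not even be defined. The remedy is to regularize $W_n$ by an amount proportional to the number of rows still to be revealed.

\medskip
\noindent{\it First step: regularization at scale $1/N$.}
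In Section \ref{sec:reg} we show that $\log|\det W|$ differs from
\begin{equation}\label{eq:D}
D_N=\log\big|\det(N^{-1}+\ii W)\big|
\end{equation}
by a quantity bounded in probability. The point is to exclude eigenvalues much smaller than $1/N$, and the randomness of a single row is enough for this.

\medskip
\noindent{\it Second step: factorization.}
Set $\eta_n=1-n/N$ and $R_n=(\eta_n+\ii W_n)^{-1}$. We alternate between lowering the regularization by $1/N$ and adding one row and column. This gives, in Section \ref{sec:fac}, the identity
\begin{equation}\label{eq:product}
\det(N^{-1}+\ii W)=\prod_{n=0}^{N-1}\frac{1+\Delta_n+Z_n}{\det(1+R_n/N)},\qquad \Delta_n=\frac1N\Tr R_n-\frac nN,
\end{equation}
where $Z_n$ is a martingale difference of size $(N-n)^{-1/2}$. To first order, the logarithm of the numerator is $\Delta_n+Z_n$ and that of the denominator is $n/N+\Delta_n$. The term $\Delta_n$ cancels, and all higher order terms add up to $\OO(1)$. Thus $D_N=-N/2+\sum_n\re Z_n+\OO(1)$ in $L^1$.

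\medskip
\noindent{\it Third step: the martingale.}
The conditional variance of $\re Z_n$ is $1/(\beta(N-n))$, up to a summable error. The martingale central limit theorem then ends the proof, in Section \ref{sec:end}.

\medskip
\noindent All error terms are controlled by one resolvent estimate, Proposition \ref{prop:local}, whose complete proof is in Appendix \ref{app}.

We have not seen (\ref{eq:product}) used before, but the techniques around it have clear sources. Moving the spectral parameter along a characteristic is a standard device for Dyson Brownian motion \cite{HuaLan2019,SooWar2019,Bou2022}. Here the size of the minor plays the role of time. Regularizing first follows \cite{TaoVu2012,BouMod2019}. We exclude small eigenvalues by the Schur complement approach to Wegner estimates \cite{ErdSchYau2010,MalSch2011}, combined with Lindeberg's method for polynomials of low influence \cite{Rot1979,MosODoOle2010}. Much sharper bounds on the least singular value are known for real subgaussian matrices \cite{Ver2014,CamJenMicSah2024}. Finally, Proposition \ref{prop:local} is a simple instance of the local laws without logarithmic loss of \cite{CacMalSch2015,GotNauTikTim2018}. From those works we borrow the use of monotonicity in the spectral parameter, and the last step of its proof is the second moment case of fluctuation averaging \cite{ErdYauYin2012,BenKno2016}.

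\subsection{Notation and two classical tools.}
We write $\|X\|_p=(\E|X|^p)^{1/p}$ for a random variable and $\|B\|_{\HS}^2=\Tr BB^*$ for a matrix. Constants $C$, and those implicit in $\OO(\cdot)$, depend only on $\mu$ unless a subscript says otherwise. For $0\leq n\leq N$ and $\eta>0$, let
\[
R_n(\eta)=(\eta+\ii W_n)^{-1},\qquad s_n(\eta)=\frac1N\Tr R_n(\eta).
\]
Up to a factor $\ii$, the matrix $R_n(\eta)$ is the Green's function of $W_n$ at $\ii\eta$. The empty matrix has trace $0$ and determinant $1$. The diagonal entries of $R_n(\eta)$ will be close to the positive solution $m=m_n(\eta)$ of
\begin{equation}\label{eq:m}
\frac1m=\eta+tm,\qquad t=\frac nN.
\end{equation}
Since $\partial_\eta m=-m/(\eta+2tm)\in[-m^2,0]$, we have
\begin{equation}\label{eq:mbounds}
m_n(1-t)=1,\qquad\text{and}\qquad 0<m_n(\eta)\leq1,\quad |\partial_\eta m_n(\eta)|\leq 1\quad\text{for }\eta\geq 1-t.
\end{equation}

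The matrix $R=R_n(\eta)$ is normal. Its eigenvalues have positive real part and modulus at most $1/\eta$. From $R+R^*=2\eta RR^*$ we get the Ward identities
\begin{equation}\label{eq:ward}
\sum_l|R_{jl}|^2=\sum_l|R_{lj}|^2=\frac{\re R_{jj}}{\eta},\qquad \frac{\|R\|_{\HS}^2}{N^2}=\frac{\re s_n(\eta)}{N\eta}.
\end{equation}
By Cauchy--Schwarz they give $|\partial_\eta R_{jj}|=|(R^2)_{jj}|\leq|R_{jj}|/\eta$, so that
\begin{equation}\label{eq:mono}
\eta\mapsto\eta\,|R_n(\eta)_{jj}|\quad\text{is nondecreasing.}
\end{equation}
For $n<N$, let $w_n=(W_{j,n+1})_{j\leq n}$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
\frac{\det(\eta+\ii W_{n+1})}{\det(\eta+\ii W_n)}=\frac1{R_{n+1}(\eta)_{n+1,n+1}}=\eta+\ii W_{n+1,n+1}+w_n^*R_n(\eta)w_n.
\end{equation}

We use the next two textbook results without proof. The second is stated with Lyapunov's condition, which implies Lindeberg's.

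\begin{lemma}[Lemma B.26 in \cite{BaiSil2010}]\label{lem:quad}
Let $x$ be a vector with independent centered entries such that $\E|x_j|^2=1$ and $\E|x_j|^{36}\leq\mu$. For every deterministic complex matrix $B$,
\[
\|x^*Bx-\Tr B\|_{18}\leq C\|B\|_{\HS}.
\]
\end{lemma}

\begin{theorem}[Theorem 35.12 in \cite{Bil1995}]\label{thm:mclt}
For each $N$, let $(\mathcal F_{N,n})_{0\leq n\leq N}$ be a filtration. For $0\leq n<N$, let $X_{N,n}$ be real and $\mathcal F_{N,n+1}$-measurable, with $\E(X_{N,n}\mid\mathcal F_{N,n})=0$. If $\sum_n\E(X_{N,n}^2\mid\mathcal F_{N,n})\to1$ in probability and $\sum_n\E X_{N,n}^4\to0$, then $\sum_nX_{N,n}\to\mathcal N(0,1)$ in distribution.
\end{theorem}

\section{Regularization at the Microscopic Scale}\label{sec:reg}

This section reduces Theorem \ref{thm:main} to the same statement for the variable $D_N$ of (\ref{eq:D}).

\begin{proposition}\label{prop:reg}
We have
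\[
\lim_{A\to\infty}\limsup_{N\to\infty}\P\big(\big|D_N-\log|\det W|\big|>A\big)=0.
\]
\end{proposition}

\noindent Here and in Section \ref{sec:fac} we need the following estimate. Its proof, in Appendix \ref{app}, uses only (\ref{eq:m})--(\ref{eq:schur}) and Lemma \ref{lem:quad}.

\begin{proposition}\label{prop:local}
Let $1\leq n\leq N$ and $\max(\frac1N,1-\frac nN)\leq\eta\leq2$, and set $\Delta=s_n(\eta)-\frac nNm_n(\eta)$. Then
\[
\max_{j\leq n}\|R_n(\eta)_{jj}\|_8\leq C,\qquad \|\Delta\|_4\leq\frac C{\sqrt{N\eta}},\qquad \|\Delta\|_2\leq\frac C{N\eta}.
\]
In particular $\|s_n(\eta)\|_8\leq C$.
\end{proposition}

\noindent We first deduce that $W_{N-1}$ has an eigenvalue within $\OO(1/N)$ of the origin. That eigenvalue will keep the last Schur complement from concentrating at zero.

\begin{lemma}\label{lem:hole}
For any fixed $K\geq1$,
\[
\limsup_{N\to\infty}\P\big(W_{N-1}\text{ has no eigenvalue in }[-4K/N,4K/N]\big)\leq CK^{-2}.
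\]
\end{lemma}

\begin{proof}
If $\nu_l$ are the eigenvalues of $W_{N-1}$, then $\re s_{N-1}(K/N)=\sum_lK/(K^2+N^2\nu_l^2)$. For $|u|\geq4K$ we have $2K/(K^2+u^2)\leq4K/(16K^2+u^2)$. On the event in question, therefore,
\[
2\re s_{N-1}(K/N)-\re s_{N-1}(4K/N)\leq0.
\]
Both $m_{N-1}(K/N)$ and $m_{N-1}(4K/N)$ tend to $1$. By Proposition \ref{prop:local}, for large $N$ the left side is within $C/K$ of $1$ in $L^2$. Chebyshev's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:smallball}
For any fixed $0<\e<1$,
\[
\limsup_{N\to\infty}\ \max_{j\leq N}\P\big(|R_N(\e/N)_{jj}|\geq\e^{-1/2}\big)\leq C\e^{1/5}.
\]
\end{lemma}

\begin{proof}
Definition \ref{def:wigner} is invariant under relabeling the indices, so we may assume that the maximum is attained at $j=N$. By (\ref{eq:schur}), $1/R_N(\e/N)_{NN}=q(x)$, where
\[
x=\sqrt N\,w_{N-1},\qquad q(y)=\frac\e N+\ii W_{NN}+y^*By,\qquad B=\frac1NR_{N-1}(\e/N)=(\e+\ii NW_{N-1})^{-1}.
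\]
Fix a smooth $f:\mathbb C\to[0,1]$ equal to $1$ on $\{|z|\leq\sqrt\e\}$ and to $0$ on $\{|z|\geq2\sqrt\e\}$. It suffices to bound $\E f(q(x))$. Let $g$ be a standard Gaussian vector independent of $W$, real if $\beta=1$ and complex if $\beta=2$, with $\E|g_j|^2=1$. We claim that
\begin{equation}\label{eq:lindeberg}
|\E f(q(x))-\E f(q(g))|\leq C_\e N^{-1/2}.
\end{equation}

Let $r_j=|R_{N-1}(1/N)_{jj}|$, so that $\|r_j\|_8\leq C$ by Proposition \ref{prop:local}. By (\ref{eq:mono}) and (\ref{eq:ward}),
\begin{equation}\label{eq:influence}
|B_{jj}|\leq\frac{r_j}{N\e},\qquad\sum_l|B_{jl}|^2=\sum_l|B_{lj}|^2\leq\frac{r_j}{N\e^2}.
\end{equation}
We replace the coordinates of $x$ by those of $g$ one at a time. At step $j$ we compare the vectors $y=(g_1,\dots,g_{j-1},\xi,x_{j+1},\dots,x_{N-1})$ with $\xi=x_j$ and with $\xi=g_j$. Write $q(y)=a+u+v$, where
\[
u=\xi\sum_{l\neq j}\bar y_lB_{lj}+\bar\xi\sum_{l\neq j}B_{jl}y_l,\qquad v=B_{jj}|\xi|^2,
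\]
and $a$ does not involve $\xi$. For deterministic $c_l$, expanding the fourth power gives $\E|\sum_lc_ly_l|^4\leq C(\sum_l|c_l|^2)^2$. Since $B$ is independent of $y$, (\ref{eq:influence}) yields $\|u\|_4\leq C_\e N^{-1/2}$ and $\|v\|_2\leq C_\e N^{-1}$. Taylor's formula on $\mathbb C=\mathbb R^2$ gives
\[
f(a+u+v)=f(a)+Df(a)[u+v]+\tfrac12D^2f(a)[u,u]+\OO_\e\big(|u|^3+|u||v|+|v|^2\big).
\]
The first three terms form a polynomial of degree at most two in $(\xi,\bar\xi)$, with coefficients independent of $\xi$. Their expectation is thus the same for both choices of $\xi$. The remainder has expectation $\OO_\e(N^{-3/2})$, and summing over $j$ proves (\ref{eq:lindeberg}).

Now condition on $W$, and label the eigenvalues $\nu_l$ of $W_{N-1}$ so that $|\nu_1|$ is smallest. By the orthogonal or unitary invariance of $g$, the variable $q(g)$ has the law of
\[
\frac\e N+\ii W_{NN}+\sum_l\frac{|g_l|^2}{\e+\ii N\nu_l}.
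\]
Let $K\geq1$, suppose that $N|\nu_1|\leq4K$, and condition also on $(g_l)_{l\geq2}$. The last expression has modulus at most $2\sqrt\e$ only if $|g_1|^2$ lies in a given interval of length $4\sqrt\e\,|\e+\ii N\nu_1|\leq20K\sqrt\e$. The density of $|g_1|^2$ at $r>0$ is at most $r^{-1/2}$, so this has probability at most $CK^{1/2}\e^{1/4}$. With Lemma \ref{lem:hole} and (\ref{eq:lindeberg}), we obtain
\[
\limsup_{N\to\infty}\E f(q(x))\leq CK^{1/2}\e^{1/4}+CK^{-2}.
\]
It remains to choose $K=\e^{-1/10}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $\lambda_l$ be the eigenvalues of $W$. Fix $0<\e<1$, and let $\Omega_\e$ be the event that $N|\lambda_l|\leq\e$ for some $l$. On $\Omega_\e$,
\[
\frac12\leq\sum_l\frac{\e^2}{\e^2+N^2\lambda_l^2}=\e\re s_N(\e/N)\leq\frac1N\sum_jX_j,\qquad\text{where } X_j=\e\,|R_N(\e/N)_{jj}|.
\]
By (\ref{eq:mono}) we have $X_j\leq|R_N(1/N)_{jj}|$, so $\|X_j\|_2\leq C$ by Proposition \ref{prop:local}. Hence $\E X_j\leq\sqrt\e+C\,\P(X_j\geq\sqrt\e)^{1/2}$. Markov's inequality and Lemma \ref{lem:smallball} give
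\[
\limsup_{N\to\infty}\P(\Omega_\e)\leq C\e^{1/10}.
\]
Outside $\Omega_\e$,
\[
0\leq D_N-\log|\det W|=\frac12\sum_l\log\Big(1+\frac1{N^2\lambda_l^2}\Big)\leq\frac1{\e^2}\sum_l\frac1{1+N^2\lambda_l^2}=\frac{\re s_N(1/N)}{\e^2},
\]
and the right side has expectation at most $C\e^{-2}$. The upper limit in the proposition is therefore at most $C\e^{1/10}+C/(A\e^2)$. Let $A\to\infty$, and then $\e\to0$.
\end{proof}

\section{Factorization of the Determinant}\label{sec:fac}

Throughout this section and the next, $0\leq n<N$ and
\[
k=N-n,\qquad\eta_n=\frac kN,\qquad R_n=R_n(\eta_n),\qquad s_n=s_n(\eta_n).
\]
Let $\E_n$ be the conditional expectation given $W_n$, and define
\[
\Delta_n=s_n-\frac nN,\qquad Z_n=\ii W_{n+1,n+1}+w_n^*R_nw_n-s_n.
\]
The variable $Z_n$ is a function of $W_{n+1}$, and $\E_nZ_n=0$. Our goal is to approximate $D_N$ by the resulting martingale.

\begin{proposition}\label{prop:mart}
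For every $N$,
\[
\E\Big|D_N+\frac N2-\sum_{n=0}^{N-1}\re Z_n\Big|\leq C.
\]
\end{proposition}

\noindent We begin with the sizes of the variables involved:
\begin{equation}\label{eq:sizes}
\|s_n\|_8\leq C,\qquad\|\Delta_n\|_2\leq Ck^{-1},\qquad\|\Delta_n\|_4\leq Ck^{-1/2},\qquad\|Z_n\|_4\leq Ck^{-1/2}.
\end{equation}
The first three bounds are trivial for $n=0$. For $n\geq1$ they are Proposition \ref{prop:local}, because $m_n(\eta_n)=1$. For the last one, apply Lemma \ref{lem:quad} conditionally on $W_n$ and use (\ref{eq:ward}), which gives $\E_n|Z_n|^4\leq CN^{-2}+C|s_n|^2k^{-2}$.

We write $X_n\approx X_n'$ if $\E|X_n-X_n'|\leq C(k^{-3/2}+N^{-1})$. The sum of these bounds over $n$ is at most $C$.

\begin{lemma}\label{lem:second}
We have
\[
N^{-2}\Tr R_n^2\approx0,\qquad\E_nZ_n^2\approx0,\qquad\E_n|Z_n|^2\approx\frac2{\beta k}.
\]
\end{lemma}

\begin{proof}
Let $h=\eta_nk^{-1/2}$ and $\tilde R=R_n(\eta_n+h)$. The resolvent identity $R_n-\tilde R=hR_n\tilde R$ gives $R_n^2=(R_n-\tilde R)/h+hR_n^2\tilde R$, so that
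\[
\frac{\Tr R_n^2}{N^2}=\frac{s_n(\eta_n)-s_n(\eta_n+h)}{Nh}+\frac{h\Tr(R_n^2\tilde R)}{N^2}.
\]
By Proposition \ref{prop:local} and (\ref{eq:mbounds}), the first term has $L^1$ norm at most $(h+C/k)/(Nh)=N^{-1}+Ck^{-3/2}$. By (\ref{eq:ward}), the second has modulus at most $(h/\eta_n)\|R_n\|_{\HS}^2/N^2=k^{-3/2}\re s_n$. This proves the first claim.

Let $x=\sqrt N\,w_n$ and $Q(B)=x^*Bx-\Tr B$. For deterministic matrices $B,B'$, assumed symmetric if $\beta=1$, pairing the indices gives
\[
\E\big(Q(B)Q(B')\big)=\frac2\beta\Tr BB'+\sum_j\Big(\E|x_j|^4-1-\frac2\beta\Big)B_{jj}B'_{jj}.
\]
We have $Z_n=\ii W_{n+1,n+1}+Q(R_n/N)$ and $\overline{Q(B)}=Q(B^*)$, and $R_n$ is symmetric if $\beta=1$. Apply the formula conditionally on $W_n$, with $B=R_n/N$ and $B'=B$ or $B'=B^*$. The sum over $j$ is $\OO(N^{-1})$ in $L^1$ by Proposition \ref{prop:local}. The independent centered entry $W_{n+1,n+1}$ also contributes $\OO(N^{-1})$. Hence $\E_nZ_n^2\approx\frac2\beta N^{-2}\Tr R_n^2\approx0$. Likewise, by (\ref{eq:ward}) and (\ref{eq:sizes}),
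\[
\E_n|Z_n|^2\approx\frac2\beta\,\frac{\re s_n}k=\frac2\beta\Big(\frac1k-\frac1N+\frac{\re\Delta_n}k\Big)\approx\frac2{\beta k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mart}]
Let $q_n=1+\Delta_n+Z_n=\eta_n+s_n+Z_n$, which is the Schur complement (\ref{eq:schur}) at $\eta=\eta_n$. Set $\eta_{-1}=1+1/N$, so that $\eta_{n-1}=\eta_n+1/N$ for all $n\geq0$. Then
\begin{align*}
\det(\eta_n+\ii W_{n+1})&=q_n\det(\eta_n+\ii W_n),\\
\det(\eta_{n-1}+\ii W_n)&=\det(1+R_n/N)\det(\eta_n+\ii W_n).
\end{align*}
Divide the first line by the second, and multiply over $0\leq n<N$. The left side telescopes to $\det(N^{-1}+\ii W)$, which proves (\ref{eq:product}). We now expand the numerator and the denominator of each factor.

For every complex $z\neq-1$,
\[
\big|\log|1+z|-\re(z-z^2/2)\big|\leq C|z|^3\big(1+|1+z|^{-1}\big).
\]
This is Taylor's formula if $|z|\leq1/2$, and follows from $\big|\log|1+z|\big|\leq|z|+|1+z|^{-1}$ otherwise. Take $z=\Delta_n+Z_n$. By (\ref{eq:schur}), $1/q_n$ is a diagonal entry of $R_{n+1}(\eta_n)$, so $\|1/q_n\|_4\leq C$ by Proposition \ref{prop:local}. By H\"older's inequality and (\ref{eq:sizes}), the right side has expectation $\OO(k^{-3/2})$. The same bound holds for $\E|\Delta_nZ_n|$ and $\E|\Delta_n|^2$. Therefore
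\begin{equation}\label{eq:num}
\log|q_n|\approx\re\Delta_n+\re Z_n-\tfrac12\re(Z_n^2).
\end{equation}

If $\re\rho\geq0$, then
\[
\Big|\log(1+\rho)-\rho+\frac{\rho^2}2\Big|=\Big|\int_0^1\frac{\rho^3u^2}{1+u\rho}\,\rd u\Big|\leq|\rho|^3.
\]
We sum this over the eigenvalues $\rho$ of $R_n/N$. They satisfy $|\rho|\leq1/k$, so $\sum|\rho|^3\leq k^{-2}\re s_n$ by (\ref{eq:ward}). With Lemma \ref{lem:second}, we get
\begin{equation}\label{eq:den}
\log|\det(1+R_n/N)|\approx\re s_n-\frac{\re\Tr R_n^2}{2N^2}\approx\frac nN+\re\Delta_n.
\end{equation}

Subtract (\ref{eq:den}) from (\ref{eq:num}) and sum over $n$. Since $\sum_nn/N=(N-1)/2$,
\[
\E\Big|D_N+\frac N2-\sum_n\re Z_n+\frac12\re\sum_nZ_n^2\Big|\leq C.
\]
Finally, the martingale differences $Z_n^2-\E_nZ_n^2$ are orthogonal in $L^2$. By (\ref{eq:sizes}) and Lemma \ref{lem:second},
\[
\E\Big|\sum_nZ_n^2\Big|\leq\Big(\sum_n\E|Z_n|^4\Big)^{1/2}+\sum_n\E\big|\E_nZ_n^2\big|\leq C.\qedhere
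\]
\end{proof}

\section{Conclusion of the Proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $(\re Z_n)^2=\frac12|Z_n|^2+\frac12\re(Z_n^2)$, Lemma \ref{lem:second} gives $\E_n(\re Z_n)^2\approx1/(\beta k)$. Summing over $n$, and using (\ref{eq:sizes}) for the fourth moments, we find
\[
\E\Big|\sum_{n=0}^{N-1}\E_n(\re Z_n)^2-\frac{\log N}\beta\Big|\leq C,\qquad\sum_{n=0}^{N-1}\E(\re Z_n)^4\leq C.
\]
Theorem \ref{thm:mclt} thus applies to $X_{N,n}=\re Z_n/\sqrt{\beta^{-1}\log N}$ and $\mathcal F_{N,n}=\sigma(W_n)$, and shows that
\[
\frac{\sum_n\re Z_n}{\sqrt{\beta^{-1}\log N}}\to\mathcal N(0,1).
\]
By Propositions \ref{prop:reg} and \ref{prop:mart}, the difference between $\log|\det W|+N/2$ and $\sum_n\re Z_n$, divided by $\sqrt{\log N}$, tends to $0$ in probability. The theorem follows.
\end{proof}

\appendix

\section{Appendix: The Resolvent at the Center of the Spectrum}\label{app}

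This appendix contains the proof of Proposition \ref{prop:local}. It is short because, at the center of the spectrum, the unwanted root of the self-consistent equation lies at distance at least $1$ from every possible value of $s_n(\eta)$. No continuity argument is needed to select the correct root.

Fix $n$, and let $t=n/N$ and $\eta_*=\max(1/N,1-t)$. For $\eta_*\leq\eta\leq2$ we write $R$, $s$, $m$ for $R_n(\eta)$, $s_n(\eta)$, $m_n(\eta)$, and we set $\Delta=s-tm$ and $k=N\eta\in[1,2N]$.

\subsection*{Step 1: The self-consistent equation.}
Let $R^{(j)}$ be the analog of $R$ for the matrix $W_n$ with row and column $j$ removed, completed by zeros to an $n\times n$ matrix. Let $s^{(j)}=N^{-1}\Tr R^{(j)}$. Block inversion gives $R-R^{(j)}=Re_je_j^*R/R_{jj}$, where $e_j$ is the $j$th basis vector. This matrix has rank one, and by (\ref{eq:ward}) its norm is $\re R_{jj}/(\eta|R_{jj}|)\leq1/\eta$. Hence
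\begin{equation}\label{eq:rankone}
|s-s^{(j)}|\leq\frac1k,\qquad\frac1N\|R-R^{(j)}\|_{\HS}\leq\frac1k.
\end{equation}
Let $a_j$ be the $j$th column of $W_n$, and define
\[
U_j=\ii W_{jj}+a_j^*R^{(j)}a_j-s^{(j)},\qquad Y_j=U_j+s^{(j)}-s.
\]
The Schur complement formula for the index $j$, together with (\ref{eq:m}), gives
\begin{equation}\label{eq:Rjj}
\frac1{R_{jj}}=\eta+s+Y_j=\frac1m+\Delta+Y_j.
\end{equation}
Multiply the first equality by $R_{jj}/N$ and sum over $j$. As $s^2+\eta s-t=(s-tm)(s+1/m)$, the result is
\begin{equation}\label{eq:sce}
\Delta=-\frac1N\sum_j\frac{R_{jj}Y_j}{s+1/m}.
\end{equation}
Since $\re s\geq0$ and $1/m\geq\max(1,\eta)$, the denominator satisfies
\begin{equation}\label{eq:stable}
|s+1/m|\geq\max\big(1,|s|,|s+\eta|\big).
\end{equation}

Condition on the entries outside row and column $j$. By Lemma \ref{lem:quad} and (\ref{eq:ward}), the conditional $L^{18}$ norm of $U_j$ is at most $CN^{-1/2}+C(|s^{(j)}|/k)^{1/2}\leq C(1+|s^{(j)}|)k^{-1/2}$. Moreover $1+|s^{(j)}|\leq3|s+1/m|$ and $|Y_j-U_j|\leq 1/k$, by (\ref{eq:rankone}) and (\ref{eq:stable}). Therefore
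\begin{equation}\label{eq:y}
y_j:=\frac{|Y_j|}{|s+1/m|}\qquad\text{satisfies}\qquad\|y_j\|_{18}\leq Ck^{-1/2}.
\end{equation}

\subsection*{Step 2: The diagonal entries.}
We treat all scales at once, by means of
\[
T(\eta)=\max_j\P\big(|R_n(\eta)_{jj}|>2\big),\qquad M=\sup_{\eta\geq\eta_*}(N\eta)^9\,T(\eta).
\]
Note that $T(\eta)=0$ for $\eta\geq1/2$, so $M$ is finite. If $u\geq2$ and $|R_{jj}|>u$, then $|R_n(u\eta/2)_{jj}|>2$ by (\ref{eq:mono}). Thus
\begin{equation}\label{eq:tail}
\P(|R_{jj}|>u)\leq M\,(uk/2)^{-9}\qquad(u\geq2).
\end{equation}
Integrating this tail bound gives
\begin{equation}\label{eq:trunc}
\E\big(|R_{jj}|\mathbf 1_{|R_{jj}|>4}\big)\leq Mk^{-9}\Big(4\cdot2^{-9}+\int_4^\infty(u/2)^{-9}\,\rd u\Big)\leq\frac{Mk^{-9}}{64}.
\end{equation}

By (\ref{eq:Rjj}) we have $R_{jj}Y_j=1-(\eta+s)R_{jj}$, so (\ref{eq:stable}) gives $|R_{jj}|y_j\leq1+|R_{jj}|$. We use this for the terms of (\ref{eq:sce}) in which the diagonal entry exceeds $4$ in modulus, and obtain
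\begin{equation}\label{eq:split}
|\Delta|\leq\frac4N\sum_ly_l+\frac2N\sum_l|R_{ll}|\mathbf 1_{|R_{ll}|>4}.
\end{equation}
Let $\eta_*\leq\eta\leq1/2$. Suppose that both terms on the right of (\ref{eq:split}) are at most $1/8$, and that $y_j\leq1/16$. Then $|\Delta|\leq1/4$ and $|s+1/m|=|\Delta+\eta+2tm|\leq4$, so $|Y_j|\leq1/4$. Since $1/m\geq1$, (\ref{eq:Rjj}) forces $|R_{jj}|\leq2$. We bound the probability that one of these three conditions fails by Markov's inequality, using (\ref{eq:y}) and (\ref{eq:trunc}):
\[
T(\eta)\leq Ck^{-9}+16\cdot\frac{Mk^{-9}}{64}.
\]
Multiplying by $k^9$ and taking the supremum over $\eta$ gives $M\leq C+M/4$. Hence $M\leq C$, and (\ref{eq:tail}) implies $\|R_{jj}\|_8\leq C$ for all $\eta_*\leq\eta\leq2$. This is the first bound of the proposition.

It follows that $\|s+1/m\|_8\leq C$, because $1/m=\eta+tm\leq3$. By H\"older's inequality, (\ref{eq:sce}) and (\ref{eq:y}),
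\begin{equation}\label{eq:weak}
\|\Delta\|_4+\|Y_j\|_4\leq Ck^{-1/2},
\end{equation}
which contains the second bound.

\subsection*{Step 3: The trace.}
By (\ref{eq:Rjj}), $R_{jj}=m-mR_{jj}(\Delta+Y_j)$. Substitute this in (\ref{eq:sce}), and use $m\leq1$, (\ref{eq:rankone}) and (\ref{eq:stable}):
\[
|\Delta|\leq\Big|\frac1N\sum_jU_j\Big|+\frac1k+\frac1N\sum_j|R_{jj}|\,|\Delta+Y_j|\,y_j.
\]
The last term has $L^2$ norm at most $\max_j\|R_{jj}\|_8\|\Delta+Y_j\|_4\|y_j\|_8\leq C/k$. It remains to prove the same bound for the first.

For $j\neq l$, define $U_j^{(l)}$ like $U_j$, with $R^{(j)}$ and $s^{(j)}$ replaced by their analogs $R^{(jl)}$ and $s^{(jl)}$ in which both indices are removed. The variables $U_j$ and $U_j^{(l)}$ have mean zero when we integrate over row $j$ alone, whereas $U_l^{(j)}$ does not depend on that row. The same holds with $j$ and $l$ exchanged. Consequently
\[
\E\big(U_j\overline{U_l}\big)=\E\Big(\big(U_j-U_j^{(l)}\big)\overline{\big(U_l-U_l^{(j)}\big)}\Big).
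\]
Now $U_j-U_j^{(l)}$ is the centered quadratic form in $a_j$ with matrix $R^{(j)}-R^{(jl)}$. By Lemma \ref{lem:quad}, and (\ref{eq:rankone}) applied to the minor, its $L^2$ norm is at most $C/k$. Also $\|U_j\|_2\leq Ck^{-1/2}$ by (\ref{eq:weak}) and (\ref{eq:rankone}). Since $k\leq2N$, we conclude that
\[
\E\Big|\frac1N\sum_jU_j\Big|^2\leq\frac C{Nk}+\frac C{k^2}\leq\frac C{k^2}.
\]
Thus $\|\Delta\|_2\leq C/k$, which is the last bound of Proposition \ref{prop:local}.\qed

\begin{thebibliography}{99}
\small

\bibitem{BaiSil2010} Z. Bai and J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem{BaoPanZho2015} Z. Bao, G. Pan and W. Zhou, The logarithmic law of random determinant, \emph{Bernoulli} 21 (2015).

\bibitem{BenKno2016} F. Benaych-Georges and A. Knowles, Lectures on the local semicircle law for Wigner matrices, arXiv:1601.04055.

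\bibitem{Bil1995} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{Bou2022} P. Bourgade, Extreme gaps between eigenvalues of Wigner matrices, \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem{BouErdYauYin2016} P. Bourgade, L. Erd\H{o}s, H.-T. Yau and J. Yin, Fixed energy universality for generalized Wigner matrices, \emph{Comm. Pure Appl. Math.} 69 (2016).

\bibitem{BouHua2026} P. Bourgade and J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.

\bibitem{BouMod2019} P. Bourgade and K. Mody, Gaussian fluctuations of the determinant of Wigner matrices, \emph{Electron. J. Probab.} 24 (2019), no. 96; arXiv:1811.06815.

\bibitem{CacMalSch2015} C. Cacciapuoti, A. Maltsev and B. Schlein, Bounds for the Stieltjes transform and the density of states of Wigner matrices, \emph{Probab. Theory Related Fields} 163 (2015); arXiv:1311.0326.

\bibitem{CamJenMicSah2024} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, The least singular value of a random symmetric matrix, \emph{Forum Math. Pi} 12 (2024).

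\bibitem{CipLop2026} G. Cipolloni and P. Lopatto, Sobolev convergence of log-determinants for smooth Wigner matrices, arXiv:2605.27222.

\bibitem{CosTaoVu2006} K. Costello, T. Tao and V. Vu, Random symmetric matrices are almost surely nonsingular, \emph{Duke Math. J.} 135 (2006).

\bibitem{DelLeC2000} R. Delannay and G. Le Ca\"er, Distribution of the determinant of a random real-symmetric matrix from the Gaussian orthogonal ensemble, \emph{Phys. Rev. E} 62 (2000).

\bibitem{ErdSchYau2010} L. Erd\H{o}s, B. Schlein and H.-T. Yau, Wegner estimate and level repulsion for Wigner random matrices, \emph{Int. Math. Res. Not.} (2010).

\bibitem{ErdYauYin2012} L. Erd\H{o}s, H.-T. Yau and J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, \emph{Adv. Math.} 229 (2012).

\bibitem{Gir1997} V. L. Girko, A refinement of the central limit theorem for random determinants, \emph{Theory Probab. Appl.} 42 (1997).

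\bibitem{Goo1963} N. R. Goodman, The distribution of the determinant of a complex Wishart distributed matrix, \emph{Ann. Math. Statist.} 34 (1963).

\bibitem{GotNauTikTim2018} F. G\"otze, A. Naumov, A. Tikhomirov and D. Timushev, On the local semicircular law for Wigner ensembles, \emph{Bernoulli} 24 (2018); arXiv:1602.03073.

\bibitem{HuaLan2019} J. Huang and B. Landon, Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential, arXiv:1612.06306.

\bibitem{MalSch2011} A. Maltsev and B. Schlein, A Wegner estimate for Wigner matrices, arXiv:1103.1473.

\bibitem{Mod2023} K. Mody, The log-characteristic polynomial of generalized Wigner matrices is log-correlated, arXiv:2302.05956.

\bibitem{MosODoOle2010} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, \emph{Ann. of Math.} 171 (2010).

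\bibitem{NguVu2014} H. H. Nguyen and V. Vu, Random matrices: law of the determinant, \emph{Ann. Probab.} 42 (2014).

\bibitem{Rot1979} V. I. Rotar', Limit theorems for polylinear forms, \emph{J. Multivariate Anal.} 9 (1979).

\bibitem{SooWar2019} P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, \emph{Electron. Commun. Probab.} 24 (2019); arXiv:1906.10677.

\bibitem{TaoVu2012} T. Tao and V. Vu, A central limit theorem for the determinant of a Wigner matrix, \emph{Adv. Math.} 231 (2012); arXiv:1111.6300.

\bibitem{Ver2014} R. Vershynin, Invertibility of symmetric random matrices, \emph{Random Structures Algorithms} 44 (2014).

\end{thebibliography}

\end{document}
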